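\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=22.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{The product of the eigenvalues of a symmetric tensor as a field norm}
\author{Claude}
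\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A18, 15A69, 13P15, 14C20}

\begin{abstract}
We give a short proof of Sodomaco's formula, which expresses the product of the E-eigenvalues of a symmetric tensor through the resultant of its gradient and the discriminant of the Veronese-embedded isotropic quadric. The squared eigenvalue is a rational function on the variety of pairs (tensor, eigenpoint). For tensors of degree $d\geq3$ it has one zero, of order $2$, and one pole, of order $d-2$. Taking its norm gives the formula, and doing so over the integers also gives the constant factor. No degree of a dual variety and no particular product of eigenvalues has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\mathbb{R}^{n+1}$, $n\geq1$, with its standard scalar product, extended bilinearly to $V^{\C}=\C^{n+1}$, and put $q(x)\coloneqq\langle x,x\rangle=x_1^2+\cdots+x_{n+1}^2$. We identify a symmetric tensor $f\in\Sym^dV^{\C}$, with \emph{entries} $a_{i_1\cdots i_d}$, and the form
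\[
f(x)=\sum_{i_1,\ldots,i_d=1}^{n+1}a_{i_1\cdots i_d}\,x_{i_1}\cdots x_{i_d}.
\]
The next two definitions come from the spectral theory of tensors begun by Lim and Qi \cite{Lim,Qi05,Qi07}.

\begin{dfn}
A point $[x]\in\PP^n$ is an \emph{eigenpoint} of $f$ if $\frac1d\nabla f(x)=\lambda x$ for some $\lambda\in\C$. It is \emph{isotropic} if $q(x)=0$. Otherwise we can rescale $x$ so that $q(x)=1$, and then $\lambda$ is an \emph{E-eigenvalue} of $f$. For odd $d$, the two possible rescalings give a pair $\pm\lambda$.
\end{dfn}

\begin{dfn}
The \emph{E-characteristic polynomial} $\psi_f(\lambda)$ is the resultant $\Res(F_\lambda)$ for even $d$ and the resultant $\Res(G_\lambda)$ for odd $d$, where
\[
F_\lambda(x)\coloneqq\tfrac1d\nabla f(x)-\lambda\,q(x)^{\frac{d-2}{2}}x,
\qquad
G_\lambda(x_0,x)\coloneqq\left(x_0^2-q(x),\ \tfrac1d\nabla f(x)-\lambda\,x_0^{d-2}x\right).
\]
\end{dfn}

Set $N\coloneqq1+(d-1)+\cdots+(d-1)^n$. As in \cite{Sod18}, multiplicities are read from $\psi_f$. Thus $f$ has \emph{the maximum number of E-eigenvalues} $\lambda_1,\ldots,\lambda_N$, counted with multiplicity, when
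\begin{equation}\label{eq:max}
\psi_f(\lambda)=c\prod_{i=1}^N(\lambda-\lambda_i)\quad(d\text{ even}),
\qquad
\psi_f(\lambda)=c\prod_{i=1}^N(\lambda^2-\lambda_i^2)\quad(d\text{ odd}),
\end{equation}
with $c\neq0$. Equivalent conditions are given in Remark \ref{rmk:hyp}.

Let $\widetilde Q$ be the image of the isotropic quadric $Q\coloneqq\{q=0\}\subseteq\PP^n$ under the Veronese map $[x]\mapsto[x^d]$. The \emph{$\widetilde Q$-discriminant} $\Delta_{\widetilde Q}$ is the reduced equation of the dual variety $\widetilde Q^\vee$, written as a polynomial in the entries of $f$ with coprime integer coefficients. Its sign matters only for odd $d$. In that case we take it to be nonnegative on real tensors, which the proof shows to be possible. The following result is due to Sodomaco \cite{Sod18}.

\begin{mainthm}
Let $f$ be a real or complex symmetric tensor of degree $d\geq2$ which has the maximum number of E-eigenvalues $\lambda_1,\ldots,\lambda_N$, counted with multiplicity. Then
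\begin{equation}\label{eq:main}
\lambda_1\cdots\lambda_N=\pm\frac{\Res\left(\frac1d\nabla f\right)}{\Delta_{\widetilde Q}(f)^{\frac{d-2}{2}}}.
\end{equation}
\end{mainthm}

The proof in \cite{Sod18} builds on the eigenvalue count of Cartwright and Sturmfels \cite{CS} and on the work of Li, Qi and Zhang \cite{LQZ}, who found the constant term of $\psi_f$ and, for $n=1$, its leading coefficient. It first identifies the zero set of the leading coefficient. The exponent is then found by comparing degrees, which requires the Chern classes of $Q$, a formula for polar classes and an identity between binomial sums. The constant is found by listing and multiplying all E-eigenvalues of a scaled Fermat polynomial. Binary forms are treated separately. Later work studies the extreme coefficients of distance polynomials in general \cite{OS} and extends the formula to partially symmetric binary tensors \cite{Sod21}. We know of no different proof of the Main Theorem for arbitrary $n$.

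Our proof starts from the following observation. If $\frac1d\nabla f(x)=\mu x$, with $x$ not normalized, then the corresponding E-eigenvalue satisfies
\begin{equation}\label{eq:idea}
\lambda^2=\frac{\mu^2}{q(x)^{d-2}}.
\end{equation}
This already has the shape of the square of \eqref{eq:main}. We regard \eqref{eq:idea} as a rational function of the pair $(f,[x])$, so that multiplying its values over the eigenpoints of $f$ is taking a field norm. The divisors $\mu=0$ and $q=0$ project birationally onto $\Res(\frac1d\nabla f)=0$ and $\Delta_{\widetilde Q}(f)=0$, so the exponents $2$ and $d-2$ pass unchanged to the norm. Since all of this takes place over $\Z$, the remaining constant is a unit of $\Z$. This one step replaces the degree computation, the Fermat product and the separate binary case.

The tools are classical, and we use no earlier theorem on eigenvalues of tensors. The variety of pairs is a version of the ED correspondence of \cite{DHOST}. Incidence schemes over $\Z$ and the two-point dimension count of Lemma \ref{lmm:birational} are standard for the ordinary discriminant; see \cite{Saito} and \cite[Sections 2 and 5]{PS}. Counting eigenpoints by B\'ezout's theorem and testing the count on the Fermat form, as in Proposition \ref{prop:factor}, are also known ideas; see \cite{FS,CS,ASS}. What we add is the derivation of \eqref{eq:main} as the norm of \eqref{eq:idea}.

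Section \ref{sec:prelim} states the facts we need on resultants, dual varieties and norms. In Section \ref{sec:charpoly} we factor $\psi_f$ for a general $f$, and in Section \ref{sec:proof} we prove the Main Theorem. The two examples of Section \ref{sec:examples} are not part of the proof.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be the polynomial ring over $\Z$ in the $M\coloneqq\binom{n+d}{d}$ distinct entries of a symmetric tensor. It is a unique factorization domain with units $\pm1$, and the complex points of $\Spec A$ are the tensors. We write $g=g_f\coloneqq\frac1d\nabla f$. Its components
\begin{equation}\label{eq:g}
g_j(x)=\sum_{i_2,\ldots,i_d}a_{j\,i_2\cdots i_d}\,x_{i_2}\cdots x_{i_d}
\end{equation}
have coefficients in $A$. We abbreviate $R\coloneqq\Res(g)\in A$ and $\Delta\coloneqq\Delta_{\widetilde Q}$.

Recall that the resultant of $m+1$ forms $H_0,\ldots,H_m$ in $x_0,\ldots,x_m$, of positive degrees $e_0,\ldots,e_m$, is an integer polynomial in their coefficients. It vanishes exactly when they have a common zero in $\PP^m$, and $\Res(x_0^{e_0},\ldots,x_m^{e_m})=1$. The following three properties can be found in \cite[\S5.9]{Jou}, \cite[Chapter 3, Theorem 3.4]{CLO} and \cite[Chapter 13, Proposition 1.7]{GKZ} respectively.

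\begin{prop}\label{prop:res}
\leavevmode
\begin{itemize}
\item[$i)$] The resultant does not change if we add to one form a multiple, of the same degree, of another.
\item[$ii)$] \emph{(B\'ezout, Poisson.)} Let $\overline H_i\coloneqq H_i|_{x_0=0}$ and suppose that $\Res(\overline H_1,\ldots,\overline H_m)\neq0$. Then the system $H_1(1,y)=\cdots=H_m(1,y)=0$ has $e_1\cdots e_m$ solutions $y\in\C^m$, counted with multiplicity, and
\[
\Res(H_0,\ldots,H_m)=\Res(\overline H_1,\ldots,\overline H_m)^{e_0}\prod_yH_0(1,y).
\]
\item[$iii)$] $R$ is a nonzero constant times the classical discriminant of $f$. In particular it is irreducible over $\C$.
\end{itemize}
\end{prop}

Since $R(x_1^d+\cdots+x_{n+1}^d)=1$, the coefficients of $R$ are coprime.

The dual variety $\widetilde Q^\vee$ consists of the hyperplanes containing a tangent space of $\widetilde Q$. Like every dual variety, it is a proper closed subset of the dual space. The hyperplane defined by $f$ is tangent at $[x^d]$ when the differential of $f$ at $x$ vanishes on $x^\perp$, the tangent space of the cone over $Q$. This means that $g_f(x)\in\C x$. Hence
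\begin{equation}\label{eq:dual}
\text{the affine cone over $\widetilde Q^\vee$ is the set of tensors with an isotropic eigenpoint.}
\end{equation}

Finally we need the usual formula for the valuation of a norm (compare \cite[Proposition 1.4]{Ful}). We recall its proof because we use it over $\Z$. The function field of an integral scheme $Z$ is denoted by $\kappa(Z)$.

\begin{prop}\label{prop:norm}
Let $X$ be an integral scheme and $\pi\colon X\to\Spec A$ a dominant, generically finite, projective morphism. Let $\Nm$ be the norm from $\kappa(X)$ to the fraction field of $A$. For every $\varphi\in\kappa(X)^*$ and every prime element $P\in A$, with zero scheme $D$,
\[
\ord_P\Nm(\varphi)=\sum_{Z}\,[\kappa(Z):\kappa(D)]\,\ord_Z\varphi,
\]
where $Z$ runs over the prime divisors of $X$ with $\pi(Z)=D$.
\end{prop}

\begin{proof}
Over the discrete valuation ring $O=A_{(P)}$, the scheme $X$ is projective and flat (being torsion-free) with finite generic fibre. So it is the spectrum of a finite free $O$-algebra $B$, whose maximal ideals correspond to the divisors $Z$. By multiplicativity we may assume that $\varphi\in B$. Then $\Nm(\varphi)$ is the determinant of multiplication by $\varphi$ on $B$, and its order is $\length_O(B/\varphi B)$ by the Smith normal form. Splitting the Artinian ring $B/\varphi B$ into its local factors gives the right-hand side.
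\end{proof}

\section{The E-characteristic polynomial of a general tensor}\label{sec:charpoly}

In this section we match the roots of $\psi_f$ with the eigenpoints of $f$.

\begin{prop}\label{prop:factor}
Let $d\geq3$. A general $f$ has exactly $N$ eigenpoints. None of them is isotropic, their E-eigenvalues $\lambda_1,\ldots,\lambda_N$ are nonzero, and
\[
\psi_f(\lambda)=R(f)\prod_{i=1}^N\Bigl(1-\frac{\lambda}{\lambda_i}\Bigr)\quad(d\text{ even}),
\qquad
\psi_f(\lambda)=R(f)^2\prod_{i=1}^N\Bigl(1-\frac{\lambda^2}{\lambda_i^2}\Bigr)\quad(d\text{ odd}).
\]
\end{prop}

\begin{proof}
For general $f$ we have $R(f)\neq0$ and the $(d-1)^{n+1}$ solutions of $g(y)=y$ are distinct. Indeed, this is a Zariski open condition, and it holds for $\sum x_j^d$, where the system is $y_j^{d-1}=y_j$. By \eqref{eq:dual} we may also assume that each eigenpoint has a representative $u_i$ with $q(u_i)=1$. Its E-eigenvalue $\lambda_i$ is nonzero because $R(f)\neq0$.

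For $\lambda\neq0$, the solutions of $g(y)=\lambda y$ are $0$ and the vectors $su_i$ with $s^{d-2}=\lambda/\lambda_i$. Taking $\lambda=1$ shows that there are $((d-1)^{n+1}-1)/(d-2)=N$ eigenpoints. So for every $\lambda\neq0$ there are $(d-1)^{n+1}$ distinct solutions, and Poisson's formula gives, for either parity of $d$,
\[
\Res(G_\lambda)=R(f)^2\prod_{i=1}^N\ \prod_{s^{d-2}=\lambda/\lambda_i}(1-s)(1+s)
=R(f)^2\prod_{i=1}^N\Bigl(1-\frac{\lambda}{\lambda_i}\Bigr)\Bigl(1-(-1)^d\frac{\lambda}{\lambda_i}\Bigr).
\]
This is the claim for odd $d$.

For even $d$, the form $x_0^2-q$ divides $x_0^{d-2}-q^{(d-2)/2}$, so $\Res(G_\lambda)=\Res(x_0^2-q,F_\lambda)$ by Proposition \ref{prop:res}\,$i)$. Whenever $\psi_f(\lambda)\neq0$, the only zero of $F_\lambda$ is the origin, and Poisson's formula shows that this resultant is $\psi_f(\lambda)^2$. As $\psi_f(0)=R(f)\neq0$, the claim follows by taking square roots of polynomials in $\lambda$.
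\end{proof}

The coefficients of $\psi_f$ are polynomials in $f$, so the following consequence holds for all tensors.

\begin{cor}\label{cor:shape}
Let $d\geq3$. For even $d$, $\psi_f$ has degree at most $N$ and $\psi_f(0)=R(f)$. For odd $d$, $\psi_f$ is a polynomial of degree at most $N$ in $\lambda^2$ and $\psi_f(0)=R(f)^2$.
\end{cor}

\section{Proof of the Main Theorem}\label{sec:proof}

Assume for now that $d\geq3$. Let $X\subseteq\PP^n_A$ be the scheme defined by the equations $x_ig_j(x)=x_jg_i(x)$, and let $\pi\colon X\to\Spec A$ be the projection. The complex points of $X$ are the pairs $(f,[x])$ such that $[x]$ is an eigenpoint of $f$. On $X$ we have $g(x)=\mu x$, where $\mu=g_i(x)/x_i$ is homogeneous of degree $d-2$ in $x$. Therefore
\[
\Lambda\coloneqq\frac{\mu^2}{q(x)^{d-2}}
\]
is invariant under rescaling of $x$. At a non-isotropic eigenpoint its value is the square of the E-eigenvalue. Let $Z_0$ and $Z_\infty$ be the subschemes of $X$ defined by $\mu=0$ and by $q=0$.

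\begin{lmm}\label{lmm:div}
The schemes $X$, $Z_0$ and $Z_\infty$ are integral, with function fields of characteristic zero, and
\[
\operatorname{div}(\Lambda)=2Z_0-(d-2)Z_\infty.
\]
\end{lmm}

\begin{proof}
Consider the chart $x_1=1$, with equations $g_j(x)=\mu x_j$ for $j=1,\ldots,n+1$. By \eqref{eq:g}, for $j\geq2$ the polynomial $g_j$ is $a_{j1\cdots1}$ plus terms involving only entries with at least two indices different from $1$. Likewise $g_1$ is $a_{11\cdots1}$ plus terms involving other entries. So the equations simply eliminate the $n+1$ entries $a_{j1\cdots1}$. The chart is thus an affine $M$-space over $\Z$, whose coordinates are $\mu,x_2,\ldots,x_{n+1}$ and the remaining entries.

In this polynomial ring, $\mu$ and $q=1+x_2^2+\cdots+x_{n+1}^2$ are nonconstant prime elements. (The polynomial $q$ is primitive, and it has no rational linear factor because it has no real zero. This includes the case $n=1$.) This proves the lemma on one chart, and by symmetry on each. No $x_j$ vanishes identically on the part of $X$, $Z_0$ or $Z_\infty$ in our chart. Hence the parts in different charts overlap, and the three schemes are irreducible.
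\end{proof}

\begin{lmm}\label{lmm:birational}
The dual variety $\widetilde Q^\vee$ is a hypersurface, $R$ and $\Delta$ are prime elements of $A$, and $\pi$ maps $Z_0$ birationally onto $\{R=0\}$ and $Z_\infty$ birationally onto $\{\Delta=0\}$.
\end{lmm}

\begin{proof}
For distinct points $[x],[y]\in\PP^n$, the linear map $f\mapsto(g_f(x),g_f(y))$ is onto $\C^{2n+2}$. Indeed, this statement about differentials is invariant under linear changes of variables, so we may take $x$ and $y$ to be the first two basis vectors. The components of the map are then the entries $a_{j1\cdots1}$ and $a_{j2\cdots2}$, which are all distinct because $d\geq3$.

Let $Z$ be $Z_0$ or $Z_\infty$. The set $Z(\C)$ has pure dimension $M-1$. It consists of the pairs $(f,[x])$ with $[x]\in Y$ and $g_f(x)\in L_x$, where $(Y,L_x)$ is $(\PP^n,0)$ or $(Q,\C x)$ respectively. In both cases $L_x$ has codimension $\dim Y+1$ in $\C^{n+1}$. Hence the triples $(f,[x],[y])$ with $[x]\neq[y]$ and both $(f,[x])$ and $(f,[y])$ in $Z(\C)$ form a set of dimension
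\[
2\dim Y+M-2(\dim Y+1)=M-2.
\]
So $\pi$ is injective on a dense open subset of $Z(\C)$.

It follows that the closed irreducible set $\pi(Z)$ has codimension one and, the characteristic being zero, that $Z\to\pi(Z)$ is birational. As $A$ is factorial, $\pi(Z)$ is defined by a prime element of $A$. This element is a reduced equation of $\pi(Z(\C))$ with coprime integer coefficients. For $Z_0$ it is $\pm R$, by Proposition \ref{prop:res}\,$iii)$ and the sentence after it. For $Z_\infty$ it is $\pm\Delta$, by \eqref{eq:dual}.
\end{proof}

We now take the norm of $\Lambda$.

\begin{thm}\label{thm:lead}
Let $d\geq3$. For even $d$, the coefficient of $\lambda^N$ in $\psi_f$ is $\pm\Delta(f)^{(d-2)/2}$. For odd $d$, the coefficient of $\lambda^{2N}$ is $(-1)^N\Delta(f)^{d-2}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:factor}, $\pi$ is dominant and generically finite. By Proposition \ref{prop:norm} and the two lemmas, $\Nm(\Lambda)$ and $R^2/\Delta^{d-2}$ have the same order at every prime element of $A$, including the prime numbers. Their ratio is therefore a unit $\varepsilon=\pm1$ of $A$. The value of a norm at a general point is the product of the values on the fibre, so for general $f$
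\begin{equation}\label{eq:square}
\lambda_1^2\cdots\lambda_N^2=\varepsilon\,\frac{R(f)^2}{\Delta(f)^{d-2}}.
\end{equation}
If moreover $f$ is real, the left-hand side is positive: real eigenpoints have real E-eigenvalues, and the others come in conjugate pairs. Hence $\varepsilon\Delta^{d-2}\geq0$ on real tensors. For even $d$ this forces $\varepsilon=1$. For odd $d$ it shows that $\Delta$ does not change sign, and our convention gives $\varepsilon=1$.

Let $c\in A$ be the coefficient in the statement. By Proposition \ref{prop:factor}, for general $f$ it equals $(-1)^NR/\prod\lambda_i$ if $d$ is even and $(-1)^NR^2/\prod\lambda_i^2$ if $d$ is odd. Then \eqref{eq:square} gives $c^2=\Delta^{d-2}$ and $c=(-1)^N\Delta^{d-2}$ respectively. These are identities of polynomials, so they hold for every $f$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $d=2$, $\psi_f$ is the characteristic polynomial of the matrix $(a_{ij})$, $R$ is its determinant and the denominator of \eqref{eq:main} is $1$, so the formula holds. For $d\geq3$, put $\lambda=0$ in \eqref{eq:max}. Corollary \ref{cor:shape} and Theorem \ref{thm:lead} give, for either parity,
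\[
R(f)^2=\Delta(f)^{d-2}(\lambda_1\cdots\lambda_N)^2,
\]
and $\Delta(f)\neq0$ because $c\neq0$. This is \eqref{eq:main}.
\end{proof}

\begin{rmk}\label{rmk:hyp}
For $d\geq3$, the hypothesis of the Main Theorem is equivalent to $\Delta(f)\neq0$, that is, to the absence of isotropic eigenpoints. We have just seen one implication. Conversely, if $\Delta(f)\neq0$ then $\psi_f$ has full degree by Theorem \ref{thm:lead}. A nontrivial zero of $F_\lambda$ or $G_\lambda$ with $q(x)=0$ would be an isotropic eigenpoint. So every nontrivial zero can be rescaled to have $q(x)=1$ (and $x_0=1$), and all roots of $\psi_f$ are E-eigenvalues.

One could instead count isolated non-isotropic eigenpoints, with their multiplicities in the fibre of $\pi$. If these add up to $N$, then all $N$ eigenpoints of a nearby general tensor are close to them. Since $X(\C)$ is irreducible, $f$ then has no other eigenpoint, so $\Delta(f)\neq0$. Passing to the limit in \eqref{eq:max} shows that both ways of counting give the same list $\lambda_1,\ldots,\lambda_N$.
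\end{rmk}

\begin{rmk}
The degree of $\widetilde Q^\vee$, which is an ingredient in \cite{Sod18}, is now a consequence. Each $\lambda_i$ scales linearly with $f$, and $\deg R=(n+1)(d-1)^n$. So for $d\geq3$ equation \eqref{eq:square} gives
\[
\deg\widetilde Q^\vee=\frac{2}{d-2}\bigl((n+1)(d-1)^n-N\bigr).
\]
\end{rmk}

\section{Examples with a binary and a ternary cubic}\label{sec:examples}

If $d=3$ and $R(f)\neq0$, every eigenpoint has a unique representative $y$ with $g(y)=y$. By \eqref{eq:idea}, its squared E-eigenvalue is $1/q(y)$.

\subsection{A binary cubic}
For $n=1$ the quadric $Q$ consists of two conjugate points, and
\[
\Delta(f)=f(1,\sqrt{-1})\,f(1,-\sqrt{-1}).
\]
This polynomial splits over $\C$ but is prime in $A$, which is why binary forms needed no separate argument. For $f=x_1^2x_2-x_2^3$ we have $\Delta(f)=4$ and $R(f)^2=16/729$. The nonzero solutions of $g(y)=y$ are $(0,-1)$ and $(\pm\frac32\sqrt5,\frac32)$. The squared E-eigenvalues are $1,\frac2{27},\frac2{27}$, and their product is $4/729=R(f)^2/\Delta(f)$.

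\subsection{A ternary cubic and the normalization of the discriminant}
Let $f=x_1^2x_2-x_2^3+x_3^3$, so that $R(f)=16/729$. The solutions of $g(y)=y$ are obtained from those of the previous example, the origin included, by appending $y_3=0$ or $y_3=1$. The seven squared E-eigenvalues are $1,1,\frac12,\frac2{27},\frac2{27},\frac2{29},\frac2{29}$. Hence
\[
\Delta(f)=\frac{R(f)^2}{(\lambda_1\cdots\lambda_7)^2}=\frac{2^5\cdot29^2}{3^6}.
\]
This is not an integer, although the form $f$ has integer coefficients; note that $a_{112}=\frac13$. So for \eqref{eq:main} to hold, the integrality of $\Delta_{\widetilde Q}$ must refer to the entries of the tensor, as it does here and in \cite[Section 5.1]{Sod18}, and not to the coefficients of the monomials of $f$.

\end{document}
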